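# A short proof of the hyperarithmetical completeness of ordinal-branching μMALL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Pshenitsyn proved that, for every computable ordinal $\alpha\ge\omega$, provability in the infinitary linear logic $\mu\mathsf{MALL}_{\alpha,\alpha}$ is Turing equivalent to the $\omega^{\alpha^\omega}$-th jump. We give a short proof of the full theorem. For the lower bound, one formula describes a counter machine, and the formulas $!_0A=A\otimes A$ and $!_{k+1}A=\nu x.(A\mathbin\&{!_k}x)$ let it run for transfinitely many steps. An interpretation in subsets of $\mathbb Z^m$ shows that the simulation is faithful. The proof needs no focusing, no analysis of derivations of the encoding, and no natural sums or products of ordinals.

## 1. Introduction

The system $\mu\mathsf{MALL}_{\alpha,\alpha}$ is multiplicative-additive linear logic with fixed points that are unfolded along the ordinals below $\alpha$. It was introduced by De [5], who proved termination of cut-free proof search and, through phase semantics, admissibility of cut. Hyperarithmetical bounds for a related logic were obtained by Kuznetsov and Speranski [9] and Pshenitsyn [13]. Das and Pshenitsyn then determined the complexity of De's systems.

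**Theorem 1 (Das and Pshenitsyn [4]).** *Let $\alpha\ge\omega$ be a computable ordinal, let $\Lambda=\omega^{\alpha^\omega}$, and let $a$ be any notation for $\Lambda$ in Kleene's $\mathcal O$. The set $\mathrm{Th}_\alpha$ of $\mu\mathsf{MALL}$ sequents provable in $\mu\mathsf{MALL}_{\alpha,\alpha}$ is Turing equivalent to the iterated jump $H(a)$.*

In the terminology of [4], $\mathrm{Th}_\alpha$ is $\Sigma^0_\Lambda$-complete.

To my knowledge, the only previous proof is that of [4]. It establishes cut elimination and a focusing theorem. It introduces a rank based on natural sums, bounds it above by iterated natural products, and exhibits formulas of large rank. It then encodes Minsky machines and infinitary sentences, inserts the encodings into those formulas with a system of locks and keys, and verifies each layer by a case analysis of focused derivations.

**What is new.** This paper contributes a new proof of Theorem 1, with three simplifications.

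1. **The large ordinal comes from one short induction** (Lemma 8): the operation $!_k$ multiplies the number of machine steps that a hypothesis can pay for. This replaces the lower bound on ranks, the transformation of the high-rank formulas, and the continuity argument for natural sums.
2. **Faithfulness is a calculation with sets of integer vectors** (Section 4.4). The formula describing the machine is true in a simple model, and $!_k$ preserves truth. This replaces the focusing theorem, the locks and keys, and all analysis of derivations of the encoding.
3. **The ordinary multiset measure already gives the exact upper bound** (Lemma 2). The refined rank of [4] is unnecessary, and cut admissibility takes a single induction on the same measure.

We assume only the textbook computability theory listed in Section 2. The focusing theorem of [4], which has independent interest, is neither used nor reproved.

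**Sources of ideas.** The nesting in $!_k$ is adapted from the high-rank formulas of [4], and $!_1$ resembles the fixed-point encoding of the exponential by Baelde and Miller [3]. Ranks like our depth appear in [1, 5]. The use of an operator and its dual for the upper bound follows [4].

Our machines are a counter version of Harel and Kozen's IND programs [7]. Counter-machine encodings in linear logic go back to Lincoln, Mitchell, Scedrov and Shankar [11], and Kozen [8] used the Kleene star for infinite universal branching. Proving an encoding faithful by a phase model is Lafont's method [10]. Our model is a special case of Girard's phase semantics [6].

## 2. Preliminaries

### The calculus

Formulas are built from variables $x$, literals $p,p^\perp$ and constants $1,\bot,0,\top$ by the connectives $\otimes,⅋,\oplus,\&$ and the binders $\mu^\beta x,\nu^\beta x$ for $\beta\le\alpha$. Bound variables may be renamed. A sequent is a finite multiset of formulas. We write $\mu,\nu$ for $\mu^\alpha,\nu^\alpha$; a *$\mu\mathsf{MALL}$ sequent* uses only these two binders.

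Negation fixes variables and exchanges $p/p^\perp$, $1/\bot$, $0/\top$, $\otimes/⅋$, $\oplus/\&$ and $\mu^\beta/\nu^\beta$. We write $A\multimap B$ for $A^\perp\mathbin{⅋}B$.

The *components* of a formula are defined as follows.

- Variables, literals and constants have none.
- For a binary connective $\circ$, the components of $A\circ B$ are $A$ and $B$.
- For $\eta\in\{\mu,\nu\}$, the components of $\eta^\beta x.A$ are the formulas $A[\eta^\gamma x.A/x]$ with $\gamma<\beta$.

The components of $A^\perp$ are the negations of those of $A$. Call $0$, $A\oplus B$ and $\mu^\beta x.A$ *disjunctions*, and call their negations *conjunctions*. In these terms the rules of $\mu\mathsf{MALL}_{\alpha,\alpha}$ are

$$
\frac{}{A,A^\perp}\qquad
\frac{}{1}\qquad
\frac{\Gamma}{\Gamma,\bot}\qquad
\frac{\Gamma,A\quad\ \Delta,B}{\Gamma,\Delta,A\otimes B}\qquad
\frac{\Gamma,A,B}{\Gamma,A\mathbin{⅋}B}\qquad
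\frac{\Gamma,A\quad\ \Delta,A^\perp}{\Gamma,\Delta}\ (\mathrm{cut})
$$

$$
\frac{\Gamma,B\ \text{ for one component $B$ of $D$}}{\Gamma,D}
\qquad\quad
\frac{\Gamma,B\ \text{ for every component $B$ of $C$}}{\Gamma,C}
$$

where $D$ is a disjunction and $C$ is a conjunction. Proofs are well-founded trees.

### Ordinals

Let $\lambda$ be the largest limit ordinal $\le\alpha$. Since $\lambda\le\alpha<\alpha+1\le\lambda^2$, we have
$$\lambda^\omega=\alpha^\omega=(\alpha+1)^\omega .$$
Also $\alpha^\omega\le\omega\cdot\alpha^\omega\le\alpha^{1+\omega}=\alpha^\omega$, so $\Lambda=2^{\omega\cdot\alpha^\omega}=2^{\lambda^\omega}$. Together with $2+\alpha^\omega=\alpha^\omega$, this gives
$$
\Lambda=\sup_{k<\omega}2^{\lambda^k},\qquad \omega^2\cdot\Lambda=\Lambda. \tag{1}
$$

The *stages* of a monotone operator $\Phi$ on sets are $\Phi^\xi=\bigcup_{\zeta<\xi}\Phi(\Phi^\zeta)$. They increase, start at $\varnothing$, satisfy $\Phi^{\xi+1}=\Phi(\Phi^\xi)$, and are unions at limits.

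### Computability

In Kleene's $\mathcal O$, the number $1$ denotes $0$, the number $b^+=2^b$ denotes $|b|+1$, and limit notations have the form $3\cdot5^e$. As in [4], for limit notations $l$,
$$
H(1)=\varnothing,\qquad H(b^+)=H(b)',\qquad
H(l)=\{\langle b,n\rangle: b<_{\mathcal O}l,\ n\in H(b)\}.
$$

We use effective transfinite recursion and three standard facts [2, 12, 14].

- For $b\in\mathcal O$, the set of $<_{\mathcal O}$-predecessors of $b$ is computably enumerable (c.e.), uniformly in $b$. It contains exactly one notation for each ordinal below $|b|$. If $b$ is a limit notation, this set is closed under successor.
- If $\Phi$ is an arithmetically definable operator, then for some $r$ a single algorithm computes $\Phi(X)$ from the $r$-th jump of $X$, for all $X$ (Post's theorem).
- Deterministic counter machines compute all computable functions.

## 3. The upper bound

The *depth* of a formula is its rank in the component relation:
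$$d(A)=\sup\{d(B)+1: B\text{ is a component of }A\}.$$
We put $d(A)=\infty$ if that relation is ill-founded below $A$. Note that $d(A^\perp)=d(A)$.

**Lemma 2.** *Every formula has depth less than $\alpha^\omega$.*

*Proof.* Put $\kappa=\alpha+1$. We prove the following by induction on $h$, for all ordinals $\delta$:

> If the syntax tree of $A$ has height at most $h$, and the substitution $\theta$ sends every variable to a formula of depth at most $\delta$, then $d(A\theta)<\delta+\kappa^h$.

The identity substitution and $\delta=0$ then give the lemma.

If $A$ is a variable, literal or constant, then $d(A\theta)\le\delta$. Otherwise put $w=\kappa^{h-1}$. If $A$ is a binary compound, the induction hypothesis gives $d(A\theta)\le\delta+w<\delta+\kappa^h$.

Let $A=\eta^\beta x.B$, and put $M_\gamma=(\eta^\gamma x.B)\theta$. We show $d(M_\gamma)\le\delta+w\gamma$ by induction on $\gamma\le\beta$. The components of $M_\gamma$ are the formulas $B\theta_\zeta$ for $\zeta<\gamma$, where $\theta_\zeta$ is $\theta$ modified to send $x$ to $M_\zeta$. All values of $\theta_\zeta$ have depth at most $\delta+w\zeta$, so the outer induction hypothesis gives
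$$d(B\theta_\zeta)<\delta+w\zeta+w\le\delta+w\gamma,$$
as required. Thus $d(A\theta)\le\delta+w\alpha<\delta+\kappa^h$. ∎

List a sequent $\Gamma$ as $A_1,\dots,A_n$ in order of non-increasing depth, and put
$$\|\Gamma\|=\omega^{d(A_1)}+\dots+\omega^{d(A_n)}.$$
By Lemma 2, $\|\Gamma\|<\Lambda$. Comparison of Cantor normal forms shows that this measure decreases when a formula is deleted or replaced by finitely many formulas of smaller depth. In particular, in every rule other than cut, each premise has smaller measure than the conclusion.

**Lemma 3.** *Every provable sequent has a cut-free proof.*

*Proof.* By induction on proofs, it suffices to turn cut-free proofs of $\Gamma,A$ and $\Delta,A^\perp$ into one of $\Gamma,\Delta$. We use induction on $\|\Gamma,\Delta,A\|$, which is symmetric in the two proofs. If either proof is an identity axiom, the other already proves $\Gamma,\Delta$.

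Suppose the cut formula is not principal in the last rule of one proof, say that of $\Gamma,A$. Each premise that inherits this occurrence of $A$ has the form $\Gamma',A$ with $\|\Gamma',\Delta,A\|<\|\Gamma,\Delta,A\|$. Replace each such premise by $\Gamma',\Delta$, using the induction hypothesis, and apply the same rule.

Otherwise both cut formulas are principal. Up to symmetry there are three cases.

- If $A=1$, then $\Gamma$ is empty and the second proof has premise $\Delta$.
- If $A$ is a disjunction, the first proof has a premise $\Gamma,B$ with $B$ a component of $A$. The second has $\Delta,B^\perp$ among its premises. Apply the induction hypothesis to these.
- If $A=B\otimes C$, the premises are $\Gamma_1,B$ and $\Gamma_2,C$ and $\Delta,B^\perp,C^\perp$, where $\Gamma=\Gamma_1,\Gamma_2$. Apply the induction hypothesis to $B$ and then to $C$. The measures $\|\Gamma_1,\Delta,C^\perp,B\|$ and $\|\Gamma,\Delta,C\|$ are both smaller than $\|\Gamma,\Delta,A\|$. ∎

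The next lemma is known [9, Theorem 6.2]. We include a proof.

**Lemma 4.** *If $\Phi$ is a monotone arithmetical operator and $l$ is a limit notation, then $\Phi^{|l|}$ is c.e. in $H(l)$.*

*Proof.* Take $r$ from Post's theorem. Define a computable map on notations as follows: $\hat1=1$; $\hat b=b^+$ for limit $b$; and $\widehat{b^+}$ is the $r$-fold successor of $\hat b$. Each $\hat b$ arises from a notation $\le_{\mathcal O}b$ by finitely many successors. Hence $b<_{\mathcal O}l$ implies $\hat b<_{\mathcal O}l$ for every limit notation $l$.

By effective transfinite recursion we compute from $b$ a reduction of $\Phi^{|b|}$ to $H(\hat b)$. The zero case is trivial, and the successor case follows from the choice of $r$. At a limit $l$,
$$\Phi^{|l|}=\bigcup_{b<_{\mathcal O}l}\Phi^{|b|},$$
and each $H(\hat b)$ with $b<_{\mathcal O}l$ is the $\hat b$-th column of $H(l)$. So $\Phi^{|l|}$ is uniformly c.e. in $H(l)$, and therefore uniformly computable from $H(l^+)$. This completes the recursion, and its limit step proves the lemma. ∎

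**Proof that $\mathrm{Th}_\alpha\le_T H(a)$.** Code the ordinals $\le\alpha$ by a computable well-order. An inference is determined by finite data, from which its set of premises is decidable. Therefore these monotone operators are arithmetical:
$$
\begin{aligned}
\Phi(X)&=\{\Gamma:\text{some non-cut inference with conclusion $\Gamma$ has all premises in }X\},\\
\Psi(X)&=\{\Gamma:\text{every non-cut inference with conclusion $\Gamma$ has a premise in }X\}.
\end{aligned}
$$
The stages of $\Phi$ contain only provable sequents. By Lemma 3, those of $\Psi$ contain only unprovable ones. By Lemma 3 and induction on $\|\Gamma\|$, a provable $\Gamma$ lies in $\Phi^{\|\Gamma\|+1}$ and an unprovable $\Gamma$ lies in $\Psi^{\|\Gamma\|+1}$.

Thus $\Phi^\Lambda$ and $\Psi^\Lambda$ are the sets of provable and unprovable sequents. Both are c.e. in $H(a)$ by Lemma 4, so provability is decidable from $H(a)$. ∎

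## 4. The lower bound

### 4.1 A machine for the sets $H(b)$

A *machine* has finitely many states, $m\ge2$ counters, and finitely many instructions. A configuration is a pair $(p,v)$ of a state and a vector $v\in\mathbb N^m$. Write $e_i$ for the $i$-th unit vector.

There are five kinds of instruction with source state $p$. The last column of the table will be explained in Section 4.2.

| Instruction $I$ | Enabled at $(p,v)$ | Successors | Formula $B_I$ |
|---|---|---|---|
| $\mathsf{accept}(p)$ | always | none | $\top$ |
| $\mathsf{inc}(p,i,q)$ | always | $(q,v+e_i)$ | $c_i\multimap q$ |
| $\mathsf{dec}(p,i,q)$ | if $v_i>0$ | $(q,v-e_i)$ | $c_i\otimes q$ |
| $\mathsf{zero}(p,i,q)$ | if $v_i=0$ | $(q,v)$ | $Z_i\mathbin\& q$ |
| $\mathsf{all}(p,i,q)$ | always | $(q,v+ne_i)$ for all $n\in\mathbb N$ | $c_i^*\multimap q$ |

Several instructions may share a source state. Consider the operator that sends $X$ to the set of configurations at which some enabled instruction has all its successors in $X$. Let $W^\xi$ be its stages and $W$ their union. Then $W$ is its least fixed point, and we call its elements *accepted*.

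**Lemma 5.** *There are a machine and configurations $\mathrm{yes}(b,n)$ and $\mathrm{no}(b,n)$, computable from $b$ and $n$, with the following property. For $b\in\mathcal O$, exactly one of the two is accepted, and it is $\mathrm{yes}(b,n)$ if and only if $n\in H(b)$. The accepted one lies in $W^{\omega^2\cdot(|b|+2)}$.*

*Proof.* A *claim* is one of the constants $\mathsf{true},\mathsf{false}$, of level $0$, or an expression "$n\in H(b)$" or "$n\notin H(b)$" with $b\in\mathcal O$, of level $|b|+1$. Code these expressions by numbers. Define a total computable function $f(b,n,i,j)$ as follows.

- Suppose $b=t^+$, and $i$ codes a halting computation of program $n$ on input $n$ with a finite binary string $\tau$ as oracle, querying only positions in $\tau$. The value is "$j\in H(t)$" if $\tau(j)=1$, is "$j\notin H(t)$" if $\tau(j)=0$, and is $\mathsf{true}$ if $j$ lies beyond $\tau$.
- Suppose $b=3\cdot5^e$, $n=\langle t,n'\rangle$, and $t$ appears within $i$ steps in the enumeration of the predecessors of $b$. The value is "$n'\in H(t)$".
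- In all other cases the value is $\mathsf{false}$.

For $b\in\mathcal O$, every value is a claim of level at most $|b|$, and the definition of $H$ gives
$$
n\in H(b)\iff\exists i\,\forall j\ \big(f(b,n,i,j)\text{ is true}\big). \tag{2}
$$

The instructions $\mathsf{inc},\mathsf{dec},\mathsf{zero}$ implement any total computable function as a deterministic subroutine. An $\mathsf{all}$ instruction on an empty counter chooses a number universally. An $\mathsf{inc}$ loop that can be left at any time chooses a number existentially; the exit is a zero test on an unused counter.

Let $s(u)$ be the configuration with a fixed start state, with $u$ in the first counter, and with the other counters empty. From $s(u)$ the machine first decodes $u$.

- On $\mathsf{true}$ it accepts. On $\mathsf{false}$ it enters a state with no instructions.
- On "$n\in H(b)$" it chooses $i$ existentially, then $j$ universally, and moves deterministically to $s(f(b,n,i,j))$.
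- On "$n\notin H(b)$" it chooses $i$ universally, then $j$ existentially, and moves deterministically to $s(u')$, where $u'$ is the opposite claim to $f(b,n,i,j)$.

By (2) and induction on the level of a claim $u$, the configuration $s(u)$ is accepted exactly when $u$ is true.

It remains to bound the stage. Each round has at most four phases: decoding, two choices, and a computation. A deterministic or existential phase reaches its chosen outcome in finitely many steps, and a universal phase takes one step. So if the required outcomes of a phase lie in $W^\zeta$, its starting configuration lies in $W^{\zeta+\omega}$. By induction on $\xi$, every true claim $u$ of level $\xi$ therefore satisfies
$$s(u)\in W^{\omega^2\cdot\xi+\omega\cdot4}\subseteq W^{\omega^2\cdot(\xi+1)}.$$
Take $\mathrm{yes}(b,n)$ and $\mathrm{no}(b,n)$ to be the start configurations of the two claims about $n$ and $H(b)$. ∎

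### 4.2 The encoding

Write $\Gamma\vdash A$ to mean that the sequent $\Gamma^\perp,A$ is provable. Read upwards, the rules act on the left of $\vdash$ as follows: a conjunction may be replaced by any one component, $A\otimes B$ may be replaced by $A,B$, and $1$ may be deleted. A disjunction on the left requires one premise for each component.

For a propositional symbol $c$, let $c^n$ be the multiset of $n$ copies of $c$, and put
$$c^{<\beta}=\mu^\beta x.\big(1\oplus(c\otimes x)\big),\qquad c^*=c^{<\alpha}.$$
Then
$$
c^n\vdash c^*\ \text{ for every } n, \tag{3}
$$
$$
\text{if }\ \Gamma,c^n\vdash A\ \text{ for every } n,\ \text{ then }\ \Gamma,c^*\vdash A. \tag{4}
$$
For (3), induction on $n$ gives $c^n\vdash c^{<\beta}$ whenever $n<\beta$: choose the component $1\oplus(c\otimes c^{<n})$. For (4), prove $\Gamma,c^n,c^{<\beta}\vdash A$ for all $n$ by induction on $\beta$. The left rules reduce it to $\Gamma,c^n\vdash A$ and to $\Gamma,c^{n+1},c^{<\gamma}\vdash A$ for $\gamma<\beta$.

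Fix a machine. Use its states as propositional symbols, together with fresh symbols $c_1,\dots,c_m$. For $v\in\mathbb N^m$, write $\mathbf c^v$ for the multiset $c_1^{v_1},\dots,c_m^{v_m}$. Put
$$N=\bigotimes_j c_j^*,\qquad Z_i=\bigotimes_{j\ne i}c_j^*.$$
This defines all the formulas $B_I$ in the table. For an instruction $I$ with source state $p$, put
$$T_I=(N\mathbin\& B_I)\multimap p .$$
If the instructions are $I_1,\dots,I_r$, let
$$T=1\mathbin\& T_{I_1}\mathbin\&\cdots\mathbin\& T_{I_r}.$$
Finally, with $x$ fresh, define
$$
!_0A=A\otimes A,\qquad !_{k+1}A=\nu x.\,(A\mathbin\&{!_k}x).
$$

**Proposition 6.** *For every configuration $(p,v)$ and every $k<\omega$,*
$$
(p,v)\in W^{2^{\lambda^k}}
\quad\Longrightarrow\quad
{!_k}T,\ \mathbf c^v\vdash p
\quad\Longrightarrow\quad
(p,v)\in W.
$$

The sequent in the middle is a closed $\mu\mathsf{MALL}$ sequent, computable from $k,p,v$. We prove the two implications in turn.

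### 4.3 Constructing proofs

Say that a multiset $\Gamma$ *reaches* $\xi$ if
$$\Gamma\vdash1\qquad\text{and}\qquad \Gamma,\mathbf c^v\vdash p\ \text{ for all }(p,v)\in W^\xi .$$
Say that a formula $A$ *pays for* $\sigma$ if, whenever $\Gamma$ reaches $\xi$, the multiset $\Gamma,A$ reaches $\xi+\sigma$. This notion has three elementary properties.

- **(P1)** A conjunction pays for anything that one of its components pays for, by its left rule.
- **(P2)** If $A$ pays for $\sigma$, then $A\otimes A$ pays for $\sigma\cdot2$. Apply the definition twice, and then the left rule for $\otimes$.
- **(P3)** If $A$ pays for every ordinal in a nonempty set $S$, then it pays for $\sup S$. Indeed, $W^{\xi+\sup S}=\bigcup_{\sigma\in S}W^{\xi+\sigma}$.

**Lemma 7.** *$T$ pays for $1$.*

*Proof.* Let $\Gamma$ reach $\xi$. Choosing the conjunct $1$ of $T$ gives $\Gamma,T\vdash1$.

Since $\Gamma\vdash1$, the $\bot$ rule and a cut let us add $\Gamma$ to the left of any provable sequent. Hence (3) gives $\Gamma,\mathbf c^v\vdash N$ for every $v$, and $\Gamma,\mathbf c^v\vdash Z_i$ whenever $v_i=0$.

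Let $(p,v)\in W^{\xi+1}$. Some instruction $I$ enabled at $(p,v)$ has all its successors $(q,w)$ in $W^\xi$, and each of these satisfies $\Gamma,\mathbf c^w\vdash q$. We obtain $\Gamma,\mathbf c^v\vdash B_I$ as follows:

- for $\mathsf{accept}$, by the $\top$ rule;
- for $\mathsf{inc}$, by the $⅋$ rule;
- for $\mathsf{dec}$, by the $\otimes$ rule with $c_i\vdash c_i$;
- for $\mathsf{zero}$, by the $\&$ rule with $\Gamma,\mathbf c^v\vdash Z_i$;
- for $\mathsf{all}$, by (4) and the $⅋$ rule.

Thus $\Gamma,\mathbf c^v\vdash N\mathbin\& B_I$. The $\otimes$ rule with $p\vdash p$ gives $\Gamma,T_I,\mathbf c^v\vdash p$, and hence $\Gamma,T,\mathbf c^v\vdash p$. ∎

**Lemma 8.** *If $A$ pays for $\sigma$, then $!_kA$ pays for $\sigma\cdot2^{\lambda^k}$.*

*Proof.* Use induction on $k$, for all $A$ and $\sigma$ at once. The case $k=0$ is (P2).

Assume the statement for $k$. Put $\rho=2^{\lambda^k}$ and
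$$E_\beta=\nu^\beta x.(A\mathbin\&{!_k}x).$$
The components of $E_\beta$ are $A\mathbin\&{!_k}E_\gamma$ for $\gamma<\beta$. We show by induction on $\gamma$ that
$$E_\beta\text{ pays for }\sigma\rho^\gamma\quad\text{whenever }\gamma<\beta\le\alpha .$$

- For $\gamma=0$, use the hypothesis on $A$ and (P1).
- For $\gamma=\zeta+1$, the inner induction hypothesis says that $E_\gamma$ pays for $\sigma\rho^\zeta$. By the outer one, $!_kE_\gamma$ pays for $\sigma\rho^\zeta\rho=\sigma\rho^\gamma$. By (P1), so does $E_\beta$.
- For limit $\gamma$, use (P3).

In particular, $!_{k+1}A=E_\alpha$ pays for $\sigma\rho^\gamma$ for all $\gamma<\lambda$. By (P3), it pays for $\sigma\rho^\lambda=\sigma\cdot2^{\lambda^{k+1}}$. ∎

The empty multiset reaches $0$. By Lemmas 7 and 8, $!_kT$ therefore reaches $2^{\lambda^k}$. This is the first implication of Proposition 6.

### 4.4 Faithfulness

For $X,Y\subseteq\mathbb Z^m$, put
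$$X+Y=\{g+h:g\in X,\ h\in Y\},\qquad X^\perp=\{g:-g\notin X\}.$$
The map $X\mapsto X^\perp$ is an involution that exchanges unions and intersections, and
$$
\mathbf 0\notin X+Y^\perp\iff X\subseteq Y. \tag{5}
$$

We interpret each closed formula $A$ by a set $[A]\subseteq\mathbb Z^m$, by recursion on depth. For counter symbols $c_i$ and states $q$, put
$$[c_i]=\{e_i\},\qquad [q]=\{w\in\mathbb N^m:(q,w)\in W\}.$$
Other propositional symbols denote $\varnothing$. Put $[1]=\{\mathbf 0\}$ and $[A\otimes B]=[A]+[B]$, and let a disjunction denote the union of the sets denoted by its components. Every remaining closed formula is the negation of one of these, and is interpreted by $[A^\perp]=[A]^\perp$.

This last equation then holds for all closed $A$. A conjunction denotes the intersection of the sets denoted by its components. By (5),
$$
g\in[A\multimap B]\iff \mathbf 0\notin g+[A]+[B]^\perp\iff g+[A]\subseteq[B]. \tag{6}
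$$
For a multiset $\Gamma$, let $[\Gamma]$ be the sum of the sets denoted by its members. The empty sum is $\{\mathbf 0\}$.

**Lemma 9.** *If $\Gamma$ and $A$ are closed and $\Gamma\vdash A$, then $[\Gamma]\subseteq[A]$.*

*Proof.* Call a closed sequent $\Delta$ *valid* if $\mathbf 0\notin[\Delta^\perp]$. By (5), the sequent $\Delta,B$ is valid exactly when $[\Delta^\perp]\subseteq[B]$. From this description, the identity and $1$ axioms are valid, and the rules for $\otimes$, disjunctions and conjunctions preserve validity. The rules for $⅋$ and $\bot$ leave the set $[\Delta^\perp]$ of the whole sequent unchanged.

A cut-free proof of a closed sequent contains only closed formulas. So by Lemma 3 the sequent $\Gamma^\perp,A$ is valid, which is the assertion. ∎

Induction on $\beta$ gives $[c_i^{<\beta}]=\{ne_i:n\in\mathbb N,\ n<\beta\}$. Since $\alpha\ge\omega$,
$$[c_i^*]=\mathbb Ne_i,\qquad [N]=\mathbb N^m,\qquad [Z_i]=\{v\in\mathbb N^m:v_i=0\}.$$

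Let $I$ have source state $p$, and let $v\in\mathbb N^m$. Reading each row of the table with (6), we see that $v\in[B_I]$ exactly when $I$ is enabled at $(p,v)$ and all its successors lie in $W$. In that case $(p,v)\in W$. Thus $[N\mathbin\& B_I]\subseteq[p]$, which by (6) says that $\mathbf 0\in[T_I]$. It follows that $\mathbf 0\in[T]$.

Next, for every closed $A$,
$$\mathbf 0\in[A]\quad\Longrightarrow\quad \mathbf 0\in[{!_k}A].$$
This is clear for $k=0$. Assume it for $k$, let $\mathbf 0\in[A]$, and take $E_\beta$ as in Lemma 8. Then
$$[E_\beta]=\bigcap_{\gamma<\beta}\big([A]\cap[{!_k}E_\gamma]\big)$$
contains $\mathbf 0$ by induction on $\beta$. Taking $\beta=\alpha$ gives the statement for $k+1$.

Now suppose that ${!_k}T,\mathbf c^v\vdash p$. By Lemma 9,
$$v=\mathbf 0+v\in[{!_k}T]+[\mathbf c^v]\subseteq[p].$$
Hence $(p,v)\in W$. This completes the proof of Proposition 6. ∎

### 4.5 The reduction

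**Proof that $H(a)\le_T\mathrm{Th}_\alpha$.** Use the machine of Lemma 5. Given $n$ and $b\in\mathcal O$ with $|b|<\Lambda$, run through $k=0,1,2,\dots$. For each $k$, ask the oracle whether ${!_k}T,\mathbf c^v\vdash p$ holds for $(p,v)=\mathrm{yes}(b,n)$, and whether it holds for $(p,v)=\mathrm{no}(b,n)$.

By (1), for all large $k$ we have
$$\omega^2\cdot(|b|+2)<2^{\lambda^k}.$$
So by Lemma 5 and the first implication of Proposition 6, some query succeeds. By the second implication, any successful query correctly decides whether $n\in H(b)$. Thus $\mathrm{Th}_\alpha$ computes $H(b)$, uniformly in $b$, whenever $|b|<\Lambda$.

In particular it computes $H(1^+)=\varnothing'$, and therefore decides the c.e. set $\{b:b<_{\mathcal O}a\}$. To decide whether $\langle b,n\rangle\in H(a)$, first decide whether $b<_{\mathcal O}a$, and if so decide whether $n\in H(b)$.

Hence $H(a)\le_T\mathrm{Th}_\alpha$. Together with Section 3, this proves Theorem 1. ∎

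## References

1. L. Alberucci, J. Krähenbühl and T. Studer. Justifying induction on modal μ-formulae. *Logic Journal of the IGPL* 22 (2014), 805–817.
2. C. J. Ash and J. F. Knight. *Computable Structures and the Hyperarithmetical Hierarchy.* Elsevier, 2000.
3. D. Baelde and D. Miller. Least and greatest fixed points in linear logic. In *LPAR 2007*.
4. A. Das and T. Pshenitsyn. Wider systems for linear logic with fixed points: proof theory and complexity. arXiv:2602.10280, 2026.
5. A. De. *Linear Logic with the Least and Greatest Fixed Points: Truth Semantics, Complexity and a Parallel Syntax.* PhD thesis, Université Paris Cité, 2022.
6. J.-Y. Girard. Linear logic. *Theoretical Computer Science* 50 (1987), 1–102.
7. D. Harel and D. Kozen. A programming language for the inductive sets, and applications. *Information and Control* 63 (1984), 118–139.
8. D. Kozen. On the complexity of reasoning in Kleene algebra. *Information and Computation* 179 (2002), 152–162.
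9. S. L. Kuznetsov and S. O. Speranski. Infinitary action logic with multiplexing. *Studia Logica* 111 (2023), 251–280.
10. Y. Lafont. The undecidability of second order linear logic without exponentials. *Journal of Symbolic Logic* 61 (1996), 541–548.
11. P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar. Decision problems for propositional linear logic. *Annals of Pure and Applied Logic* 56 (1992), 239–311.
12. M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
13. T. Pshenitsyn. Hyperarithmetical complexity of infinitary action logic with multiplexing. arXiv:2312.04091, 2023.
14. H. Rogers, Jr. *Theory of Recursive Functions and Effective Computability.* McGraw-Hill, 1967.
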